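\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[T1]{fontenc}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Wf}{\mathcal{W}_f}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\TL}{\mathrm{TL}_n}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ls}{\ell_{\mathcal{S}}}
\newcommand{\lt}{\ell_{\mathcal{T}}}
\newcommand{\hZ}{\widehat{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\title[Straight braids and the Zinno basis]{Straight braids, Dyck paths and the Zinno basis of the Temperley-Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gobet's theorem on the expansion of a Temperley-Lieb diagram in the Zinno basis. We draw the simple elements of the dual braid monoid with straight strands and count intersections with vertical lines. This shows that the base change matrix is triangular for the Bruhat order and determines its diagonal. The vanishing condition and the closed formula then both follow from the fact that the rescaled coefficients are constant on double cosets.
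\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\TL$ be the Temperley-Lieb algebra over $\mathbb{Z}[v,v^{-1}]$, presented by generators $b_1,\dots,b_n$ and relations
$$b_i^2=(v+v^{-1})b_i,\qquad b_ib_{i\pm1}b_i=b_i,\qquad b_ib_j=b_jb_i\quad(|i-j|>1).$$
Each fully commutative permutation $w$ of $n+1$ letters gives a monomial $b_w$. These monomials form a basis \cite{Jones}, and they can be pictured as planar diagrams \cite{Kau}.

A second basis $\{Z_x\}$, indexed by noncrossing partitions, was found by Zinno \cite{Z}. It consists of the images of the simple elements of the Birman-Ko-Lee, or dual, braid monoid \cite{BKL,Dual}. Write $b_w=\sum_x h_x^wZ_x$. Gobet \cite[Theorem 5.15]{Gob} attaches to $w$ a set $Q_w$ of noncrossing partitions on which $h_x^w$ is an explicit signed power of $v$, and proves that $h_x^w$ vanishes outside a specified union of such sets.

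His proof has two stages. The first relies on Zinno's analysis of the subwords of a braid word representing $Z_x$, which gives triangularity and the diagonal entries. Triangularity for the Bruhat order is obtained by going back through the cases of that analysis. The second stage constructs a third basis $\{X_w\}$ from a study of configurations of polygons, and compares it with the other two. Among related works, Lee and Lee \cite{Lee} give a short spanning argument for Zinno's basis, which does not yield triangularity. Triangularity is extended to all standard Coxeter elements in \cite{Gob2}, and large families of bases containing Zinno's are obtained at $v=1$ in \cite{BG,HPS}.

In this paper we prove Gobet's theorem in full (Theorem \ref{thm:main}), using neither subwords nor a third basis. There are two ideas. First, a simple element can be drawn with straight strands. Smoothing its crossings cannot increase the number of intersections with a vertical line, and only one smoothing avoids a drop. This gives Zinno's theorem, Bruhat triangularity and the diagonal entries at the same time (Proposition \ref{prop:tri}). Second, the function $x\mapsto(-v)^{-\lt(x)}h_x^w$, where $\lt$ is the reflection length, is constant on the double cosets defined by the descents of $w$. The closed formula is its value on one double coset, and the vanishing condition follows by taking the longest element of an arbitrary one. The properties of $\{X_w\}$ come out as a corollary.

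Several ingredients have precedents. The Dyck path of a noncrossing partition is that of Gobet and Williams, and Lemma \ref{lem:peak} is one direction of \cite[Theorem 1.1]{GW}. Direct ways of passing between a diagram and its reduced words, in the spirit of Lemma \ref{lem:diagram}, are given in \cite{AH,EHS}. Lemma \ref{lem:straight} is an explicit special case of the theorem of Digne and Gobet that simple dual braids are Mikado braids \cite{DG}. Filtering by intersections with an arc is standard in skein theory (see \cite[Section 3]{Le}), and a similar triangularity for Specht and web bases is proved in \cite{RT}. The idea of pairing $Z_x$ with $Z_{sx}$ for a descent $s$ is Gobet's \cite[Section 4]{Gob}. None of these results is assumed here. We quote only the classical descriptions of noncrossing partitions, of the diagram basis and of the simple elements, each stated where it is first needed.

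\section{Noncrossing partitions, fully commutative elements and Dyck paths}

Put $N=n+1$ and $\W=\mathfrak{S}_N$, with permutations composed from right to left. Let $\mathcal{S}$ be the set of the $s_i=(i,i+1)$ and $\mathcal{T}$ the set of all transpositions. The corresponding length functions $\ls$ and $\lt$ have the same parity. The Bruhat order $\le$ is generated by the relations $xt<x$ for $t\in\mathcal{T}$ with $\ls(xt)<\ls(x)$. The symbol $<$ is always strict.

\begin{nota}
Consider a perfect matching of $\{1,\dots,2N\}$. In a pair $\{p,q\}$ with $p<q$, we call $p$ an \emph{opener} and $q$ a \emph{closer}. The \emph{path} of the matching is the function
$$H(k)=\#\{\text{pairs }\{p,q\}\mid p\le k<q\},\qquad 0\le k\le 2N.$$
It is the Dyck path whose $k$th step goes up exactly when $k$ is an opener. It has a \emph{peak} at $k$ if $k$ is an opener and $k+1$ is a closer. To \emph{lower} this peak is to subtract $2$ from $H(k)$.
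\end{nota}

\subsection{Noncrossing partitions and Bruhat order}

Let $c=s_1\cdots s_n$. We write $\Pc$ for the set of permutations whose cycles are increasing, that is, of the form $(i_1,\dots,i_r)$ with $i_1<\dots<i_r$, and form the blocks of a noncrossing partition of $\{1,\dots,N\}$. For $x\in\Pc$ put
$$D_x=\{j\mid x(j)>j\},\qquad U_x=x(D_x).$$
Let $M(x)$ be the matching with pairs $\{2j,2x(j)-1\}$, and let $H_x$ be its path. A cycle $(i_1,\dots,i_r)$ contributes the pairs
$$\{2i_1-1,2i_r\}\quad\text{and}\quad\{2i_m,2i_{m+1}-1\}\quad(1\le m<r).$$
Thus $M$ is the classical thickening bijection from noncrossing partitions to noncrossing matchings, and $x\mapsto H_x$ is a bijection from $\Pc$ to the Dyck paths with $2N$ steps. By construction,
\begin{equation}\label{eq:DU}
2j\text{ is an opener}\iff j\in D_x,\qquad 2i-1\text{ is a closer}\iff i\in U_x.
\end{equation}

All our pictures are drawn in a horizontal strip, with the $i$th top point at abscissa $2i-1$ and the $i$th bottom point at abscissa $2i$. Draw the pairs of $M(x)$ as straight segments. Each goes from the bottom to the top of the strip, so two of them cross exactly when one pair is nested in the other. They also cross exactly when they form an inversion of $x$. A pair with opener $p$ is nested in $H_x(p-1)$ others, whence
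\begin{equation}\label{eq:length}
\ls(x)=\sum_{p\text{ opener}}H_x(p-1).
\end{equation}

\begin{lem}\label{lem:peak}
Let $x,z\in\Pc$. Lowering a peak of $H_x$ of height at least $2$ gives $H_{x'}$ for some $x'<x$ in $\Pc$. If $H_z\le H_x$ pointwise, then $z\le x$.
\end{lem}

\begin{proof}
A peak at $k$ is a pair $\{k,k+1\}$ of $M(x)$. Let $\{p,q\}$, with $p<q$, be the innermost pair around it. The replacement
\begin{equation}\label{eq:flip}
\{p,q\},\ \{k,k+1\}\quad\longmapsto\quad\{p,k\},\ \{k+1,q\}
\end{equation}
gives a noncrossing matching $M(x')$ with the lowered path. As $x$ and $x'$ differ in two values, $x'=xt$ with $t\in\mathcal{T}$. By \eqref{eq:length} we have $\ls(x')=\ls(x)-1$, so $x'<x$.

Now let $H_z\le H_x$ with $z\ne x$. Among the $k$ with $H_z(k)<H_x(k)$, take one maximizing $H_x(k)$. It is a peak of $H_x$, since a higher neighbour would satisfy the same strict inequality. By parity $H_z(k)\le H_x(k)-2$. We may therefore lower this peak and stay above $H_z$, and we conclude by induction on $\ls(x)$.
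\end{proof}

\subsection{Fully commutative elements and diagrams}

We recall the following facts from \cite{Jones,Kau} (see also \cite[Section 5.7]{KT}). The set $\Wf$ of fully commutative elements consists of the permutations having a reduced word
$$w=(s_{i_1}s_{i_1-1}\cdots s_{j_1})\cdots(s_{i_r}s_{i_r-1}\cdots s_{j_r})$$
with $i_1<\dots<i_r$, $j_1<\dots<j_r$ and $j_m\le i_m$. We call the factors \emph{runs}, and put $I_w=\{i_1,\dots,i_r\}$ and $J_w=\{j_1,\dots,j_r\}$. Substituting $b_i$ for $s_i$ in any reduced word of $w$ gives the same element $b_w$. The $b_w$ form a basis of $\TL$, and they are exactly the planar diagrams joining the $2N$ points of the strip in pairs. In a product the left factor is stacked above the right one, and a closed loop counts for $v+v^{-1}$. The diagram $b_i$ has pairs $\{2i-1,2i+1\}$, $\{2i,2i+2\}$ and $\{2m-1,2m\}$ for $m\ne i,i+1$.

\begin{lem}\label{lem:diagram}
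The even openers of $b_w$ are the $2j$ with $j\in J_w$. Its odd closers are the $2i+1$ with $i\in I_w$.
\end{lem}

\begin{proof}
We use induction on the number of runs, the identity being clear. Write $b_w=b_{w'}(b_ib_{i-1}\cdots b_j)$, where the second factor is the last run. The pairs of this factor are
$$\{2i-1,2i+1\},\qquad\{2j,2j+2\},\qquad\{2m-1,2m+4\}\quad(j\le m<i),$$
and $\{2m-1,2m\}$ for $m<j$ and for $m>i+1$. The diagram $b_{w'}$ contains the pair $\{2i+1,2i+2\}$, because its letters have index less than $i$. By induction its points $2j,2j+2,\dots,2i+2$ are closers.

Multiplying $b_{w'}$ by the last run replaces the pair $\{2i+1,2i+2\}$ by $\{2j,2j+2\}$, moves the closer $2i$ to $2i+1$, and moves the closer $2m$ to $2m+4$ for $j\le m<i$. A closer moved to the right remains a closer. So $2j$ becomes an opener, $2i+1$ becomes a closer, and every other point keeps its type.
\end{proof}

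Define $\psi(w)\in\Pc$ by requiring that \emph{$H_{\psi(w)}$ be the path of $b_w$}. By \eqref{eq:DU} and Lemma \ref{lem:diagram}, this means that
$$D_{\psi(w)}=J_w,\qquad U_{\psi(w)}=\{i+1\mid i\in I_w\},$$
so $\psi$ is the map of \cite[Theorem 2.12]{Gob}. It is injective because $I_w$ and $J_w$ determine $w$. It is then bijective, since planar diagrams and Dyck paths are counted by the same Catalan number. Adding up the lengths of the runs gives
\begin{equation}\label{eq:lw}
\ls(w)=\sum_{a\in D_x}(x(a)-a)\qquad\text{for }x=\psi(w).
\end{equation}

\subsection{Descents}

For $w\in\Wf$, let $L(w)=\{s\in\mathcal{S}\mid sw<w\}$ and $R(w)=\{s\in\mathcal{S}\mid ws<w\}$.

\begin{defn}[Gobet, \cite{Gob}]
The set $Q_w$ consists of the products
$$\Big(\prod_{s\in L}s\Big)\,\psi(w)\,\Big(\prod_{s\in R}s\Big),$$
where $L\subset L(w)$ and $R\subset R(w)$ are such that $s_i\in L$ implies $s_{i-1},s_i\notin R$. These pairs $(L,R)$ are the ending pairs of \cite{Gob}. We also put
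$$F_w=\{y\in\Wf\mid L(y)\supset L(w),\ R(y)\supset R(w),\ \psi(y)\le\psi(w)\}.$$
\end{defn}

\begin{lem}\label{lem:desc}
Let $w\in\Wf$ and $x=\psi(w)$.
\begin{enumerate}
\item We have $s_i\in L(w)$ if and only if $\{2i-1,2i+1\}$ is a pair of $b_w$. In that case $s_ix\in\Pc$ and $s_ix<x$.
\item We have $s_i\in R(w)$ if and only if $\{2i,2i+2\}$ is a pair of $b_w$. In that case $xs_i\in\Pc$ and $xs_i<x$.
\item The set $Q_w$ is the double coset $\langle L(w)\rangle\,x\,\langle R(w)\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s_i\in L(w)$, then $b_w\in b_i\TL$ contains the pair $\{2i-1,2i+1\}$. Conversely, this pair forces $i\in I_w$ and $i-1\notin I_w$ by Lemma \ref{lem:diagram}. Then some run begins with $s_i$, and this letter commutes with all earlier ones, so $s_i\in L(w)$. The equivalence in (2) is proved in the same way: if $i\in J_w$ and $i+1\notin J_w$, then some run ends with $s_i$, and this letter commutes with all later ones.

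In both cases there is a $k$ such that $k-1$ is an opener, $k+1$ is a closer, and multiplication by $s_i$ exchanges these two points in $M(x)$. If $k$ is an opener, then $M(x)$ has pairs $\{k,k+1\}$ and $\{k-1,q\}$. If $k$ is a closer, it has pairs $\{k-1,k\}$ and $\{p,k+1\}$. Either way the exchange is a move \eqref{eq:flip}, lowering the unique peak formed by these three steps. Lemma \ref{lem:peak} now gives (1) and (2).

Since a point lies in only one pair, the elements of $L(w)$ commute, and so do those of $R(w)$. Hence the double coset consists of the products defining $Q_w$, with no restriction on $(L,R)$. Suppose that $s_i\in L$ and that $t\in R$ is $s_{i-1}$ or $s_i$. The two pairs of $b_w$ involved occupy four consecutive points, of types opener, opener, closer, closer. So $s_i$ and $t$ lower the same peak. Thus $s_ix=xt$, and deleting $s_i$ from $L$ and $t$ from $R$ does not change the product. Repeating this proves (3).
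\end{proof}

\section{The Zinno basis and straight braids}

\subsection{Simple elements}

Let $\bs_1,\dots,\bs_n$ be the Artin generators of the braid group on $N$ strands. We read braid diagrams upwards, hence braid words from right to left. The strand moving left passes underneath in $\bs_i$, and the strand moving right passes underneath in $\bs_i^{-1}$. A transposition $(a,b)$ with $a<b$ is lifted to
$$\bs_{a,b}=\bs_{b-1}^{-1}\cdots\bs_{a+1}^{-1}\,\bs_a\,\bs_{a+1}\cdots\bs_{b-1}.$$
The \emph{simple element} attached to $x\in\Pc$ is obtained by writing $x$ as a product of $\lt(x)$ transpositions and lifting each factor. It does not depend on the factorization \cite{BKL,Dual}. In particular it is represented by the word $\mathbf{m}_x$ which concatenates the words $\bs_{i_1,i_2}\cdots\bs_{i_{r-1},i_r}$ over the cycles $(i_1,\dots,i_r)$ of $x$.

Let $Z_x\in\TL$ be the image of this braid under the homomorphism given by
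\begin{equation}\label{eq:omega}
\bs_i^{\varepsilon}\longmapsto v^{-\varepsilon}-b_i\qquad(\varepsilon=\pm1).
\end{equation}

\begin{nota}
For $w\in\Wf$ and $x=\psi(w)$, let $k_w$ be the number of letters $\bs_i^{-1}$ of $\mathbf{m}_x$ with $i\notin D_x$. This is the integer $k_w$ of \cite{Gob}, where it counts the negative letters kept by Zinno's rule. Indeed, that rule keeps $\bs_i^{-1}$ exactly when $\bs_i$ is not the middle letter of any factor $\bs_{a,x(a)}$, $a\in D_x$.
\end{nota}

\begin{lem}\label{lem:straight}
Draw the pairs of $M(x)$ as straight segments, and at each crossing let the segment of the outer pair pass underneath. This braid is the simple element attached to $x$.
\end{lem}

\begin{proof}
In $\bs_{a,b}$, the strand in position $b$ first moves left, under the strands in positions $b-1,\dots,a$. Then the strand which was in position $a$ moves right, under those which were in positions $a+1,\dots,b-1$.

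Apply this to a factor $\bs_{i_m,i_{m+1}}$ of $\mathbf{m}_x$. The first strand is the one with endpoints $\{2i_1-1,2i_r\}$, and the second has endpoints $\{2i_m,2i_{m+1}-1\}$. Between two factors, every strand occupies a position in its own block. So the remaining strands involved belong to blocks lying strictly between $i_m$ and $i_{m+1}$. Hence, at every crossing of $\mathbf{m}_x$, the endpoints of the overstrand are nested in those of the understrand.

We may therefore put each strand in its own plane parallel to the page, a strand with endpoints $\{p,q\}$ lying deeper when $|p-q|$ is larger, with ties broken arbitrarily. Straightening each strand in its plane is an isotopy of braids, and gives the required diagram.
\end{proof}

\subsection{Triangularity}

\begin{prop}\label{prop:tri}
Let $w\in\Wf$ and $x=\psi(w)$. Then
$$Z_x\ \in\ (-1)^{\ls(w)}v^{\ls(w)-\lt(x)-2k_w}\,b_w+\sum_{\psi(y)<x}\mathbb{Z}[v,v^{-1}]\,b_y.$$
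In particular $\{Z_x\}_{x\in\Pc}$ is a basis of $\TL$.
\end{prop}

\begin{proof}
Bend the segments of Lemma \ref{lem:straight} very slightly, so that the crossings are double points with distinct ordinates and distinct non-integer abscissae. By \eqref{eq:omega}, $Z_x$ is the weighted sum of the \emph{states} obtained by smoothing every crossing. At a crossing $\bs_i^\varepsilon$, the smoothing which joins the two lower ends has weight $-1$, and the other has weight $v^{-\varepsilon}$. As no strand is vertical, a crossing also has two left ends and two right ends. Call a smoothing a \emph{turnback} if it joins the two left ends.

Consider a state which equals $b_y$ once its loops are removed. A generic vertical line between the abscissae $k$ and $k+1$ meets it in $H_x(k)$ points. Each of the $H_{\psi(y)}(k)$ arcs with endpoints on opposite sides must meet this line. Therefore $H_{\psi(y)}\le H_x$. If the state has a turnback, the vertical line through that crossing meets the state in only $H_x(k)-2$ points, for the appropriate $k$. Then $H_{\psi(y)}\ne H_x$, and $\psi(y)<x$ by Lemma \ref{lem:peak}.

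Exactly one state has no turnback. All its components run from left to right, so it has no loop and has the same openers as $M(x)$. It is therefore $b_w$.

It remains to find the weight of this state. Call a segment \emph{rising} or \emph{falling} according to the sign of its slope. Where a rising segment crosses a falling one, our smoothing joins the lower ends and has weight $-1$. At any other crossing it has weight $v^{-\varepsilon}$. Since the outer segment passes underneath, this is $v$ for two rising segments and $v^{-1}$ for two falling ones.

We group the crossings by their inner segment. The segment starting at $2i$ is rising exactly when $i\in D_x$. The number of rising segments in which it is nested is
$$m_i=\#\{a\mid a<i<x(a)\}.$$
The number of falling ones is $\#\{a\mid x(a)\le i<a\}=\#\{a\mid a\le i<x(a)\}$, which is $m_i+1$ if $i\in D_x$ and $m_i$ otherwise. So the weight is
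$$\prod_{i\in D_x}(-1)^{m_i+1}v^{m_i}\prod_{i\notin D_x}(-1)^{m_i}v^{-m_i}.$$
Now $|D_x|=\lt(x)$, and $\sum_i m_i=\ls(w)-\lt(x)$ by \eqref{eq:lw}. Moreover $\bs_i^{-1}$ occurs $m_i$ times in $\mathbf{m}_x$, so $\sum_{i\notin D_x}m_i=k_w$. This gives the stated coefficient.
\end{proof}

\begin{exple}
Figure \ref{fig} shows the case $x=(1,4)$, $w=s_3s_2s_1$. Three crossings involve the rising segment, and the other two are between falling segments. The coefficient of $b_w$ in $Z_x$ is thus $-v^{-2}$.
\end{exple}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.62,yscale=2]
\foreach \p/\q in {8/1,2/7,4/3,6/5}{
  \draw[white,line width=5pt] (\p,0)--(\q,1);
  \draw[thick] (\p,0)--(\q,1);}
\draw[thick] (11,1)--(16,0) (13,1)--(18,0);
\draw[thick] (12,0) .. controls (12.4,.3) and (13.6,.3) .. (14,0);
\draw[thick] (15,1) .. controls (15.4,.7) and (16.6,.7) .. (17,1);
\foreach \s in {0,10}{
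  \draw[gray] (\s+.5,0)--(\s+8.5,0) (\s+.5,1)--(\s+8.5,1);
  \foreach \p in {1,3,5,7}{\node[above] at (\s+\p,1) {\small $\p$};}
  \foreach \p in {2,4,6,8}{\node[below] at (\s+\p,0) {\small $\p$};}}
\end{tikzpicture}
\caption{The straight braid of $(1,4)$ and its state $b_3b_2b_1$ without turnbacks. Both have openers $1,2,3,5$.}
\label{fig}
\end{figure}

\section{Application: expansion of a diagram in the Zinno basis}

\subsection{The ideal generated by a descent}

Put $\hZ_x=(-v)^{\lt(x)}Z_x$. Let $s\in\mathcal{S}$, suppose that $x$ and $sx$ both lie in $\Pc$, and let $\varepsilon=\lt(sx)-\lt(x)=\pm1$. Putting $s$ in front of a shortest $\mathcal{T}$-factorization of one of these two elements gives a shortest $\mathcal{T}$-factorization of the other. Hence $Z_{sx}=(v^{-\varepsilon}-b_s)Z_x$, that is,
\begin{equation}\label{eq:pair}
\hZ_x+\hZ_{sx}=v^{\varepsilon}\,b_s\hZ_x.
\end{equation}
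In the same way $\hZ_x+\hZ_{xs}\in\TL\, b_s$ whenever $x,xs\in\Pc$.

\begin{lem}\label{lem:ideal}
The elements $\hZ_{\psi(y)}+\hZ_{s\psi(y)}$, for $y\in\Wf$ with $s\in L(y)$, form a basis of $b_s\TL$. The elements $\hZ_{\psi(y)}+\hZ_{\psi(y)s}$ with $s\in R(y)$ form a basis of $\TL\, b_s$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:desc}(1), the $b_y$ with $s\in L(y)$ form a basis of $b_s\TL$, and for such $y$ we have $s\psi(y)\in\Pc$ and $s\psi(y)<\psi(y)$. The proposed elements lie in $b_s\TL$ by \eqref{eq:pair}. By Proposition \ref{prop:tri}, their matrix in that basis is triangular with units on the diagonal. The second statement follows likewise from Lemma \ref{lem:desc}(2).
\end{proof}

\subsection{The coefficients}

\begin{nota}
For $w\in\Wf$, write $b_w=\sum_{x\in\Pc}h_x^wZ_x$, and let $\alpha_w(x)=\ls(w)+\ls(\psi(w))-\ls(x)$.
\end{nota}

\begin{thm}[{Gobet, \cite[Theorem 5.15]{Gob}}]\label{thm:main}
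Let $w\in\Wf$.
\begin{enumerate}
\item Every $x\in\Pc$ with $h_x^w\ne0$ belongs to $Q_y$ for some $y\in F_w$.
\item Every $x\in Q_w$ lies in $\Pc$ and satisfies
$$h_x^w=(-1)^{\alpha_w(x)}v^{2k_w+\lt(x)-\ls(w)}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $g(x)=(-v)^{-\lt(x)}h_x^w$ be the coefficient of $\hZ_x$ in $b_w$, and extend $g$ by zero to all of $\W$. Inverting the triangular matrix of Proposition \ref{prop:tri} gives
\begin{equation}\label{eq:inverse}
g(x)\ne0\ \Rightarrow\ x\le\psi(w),\qquad h_{\psi(w)}^w=(-1)^{\ls(w)}v^{2k_w+\lt(\psi(w))-\ls(w)}.
\end{equation}
If $s\in L(w)$, then $b_w\in b_s\TL$, so $g(sx)=g(x)$ for all $x\in\W$ by Lemma \ref{lem:ideal}. Similarly $g(xs)=g(x)$ if $s\in R(w)$. Thus \emph{$g$ is constant on every double coset $\langle L(w)\rangle\,x\,\langle R(w)\rangle$.}

By Lemma \ref{lem:desc}(3), the double coset of $\psi(w)$ is $Q_w$. So for $x\in Q_w$ we have $g(x)=g(\psi(w))\ne0$. Hence $x\in\Pc$ and
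$$h_x^w=(-v)^{\lt(x)-\lt(\psi(w))}\,h_{\psi(w)}^w.$$
Since $\lt$ and $\ls$ have the same parity, (2) follows from \eqref{eq:inverse}.

Now suppose that $h_x^w\ne0$, and let $z$ have maximal length $\ls$ in the double coset of $x$. Then $g(z)\ne0$, so $z=\psi(y)$ for some $y\in\Wf$, and $z\le\psi(w)$. Let $s\in L(w)$. By Lemma \ref{lem:ideal}, there is a $y'$ with $s\in L(y')$ and $\{z,sz\}=\{\psi(y'),s\psi(y')\}$. Both $z$ and $\psi(y')$ are the longer element of this set, so $y'=y$. Thus $L(y)\supset L(w)$, and in the same way $R(y)\supset R(w)$. Therefore $y\in F_w$ and
$$x\in\langle L(w)\rangle\,z\,\langle R(w)\rangle\subset\langle L(y)\rangle\,\psi(y)\,\langle R(y)\rangle=Q_y.\qedhere$$
\end{proof}

\begin{exple}
Let $w=s_2s_1$. Then $\psi(w)=(1,3)$, $k_w=1$, $F_w=\{w\}$ and $Q_w=\{(1,3),(1,2,3)\}$. The theorem gives $b_2b_1=vZ_{(1,3)}-v^2Z_{(1,2,3)}$.
\end{exple}

Finally we recover the intermediate basis of \cite{Gob}, whose elements are
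$$X_w=\sum_{x\in Q_w}(-1)^{\alpha_w(x)}v^{\lt(x)-\lt(\psi(w))}Z_x.$$

\begin{cor}[Gobet, \cite{Gob}]
The $X_w$ form a basis of $\TL$. The expansion of $X_w$ in the Zinno basis involves only $Z_x$ with $x\le\psi(w)$. The expansions of $X_w$ in the $b_y$, and of $b_w$ in the $X_y$, involve only indices $y\in F_w$. In all three cases the diagonal coefficient is a unit.
\end{cor}

\begin{proof}
Up to a unit, $X_w$ equals $\sum_{x\in Q_w}\hZ_x$. Every $x\in Q_w$ satisfies $x\le\psi(w)$, by Theorem \ref{thm:main}(2) and \eqref{eq:inverse}. For $s\in L(w)$ the set $Q_w$ splits into pairs $\{x,sx\}$, so $X_w\in b_s\TL$ by \eqref{eq:pair}. Similarly $X_w\in\TL\, b_s$ for $s\in R(w)$. By Lemma \ref{lem:desc} and Proposition \ref{prop:tri}, $X_w$ is therefore a combination of the $b_y$ with $y\in F_w$, in which the coefficient of $b_w$ is a unit. The relation $y\in F_w$ is a partial order on $\Wf$, so this matrix is invertible and its inverse has the same shape.
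\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S.~Al Harbat, \emph{Catalan numbers: from FC elements to classical diagram algebras}, arXiv:2308.10100.

\bibitem{BG} N.~Bergeron and L.~Gagnon, \emph{The excedance quotient of the Bruhat order, quasisymmetric varieties and Temperley-Lieb algebras}, arXiv:2302.10814.

\bibitem{Dual} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 647--683.

\bibitem{BKL} J.~Birman, K.~H.~Ko and S.~J.~Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998), 322--353.

\bibitem{DG} F.~Digne and T.~Gobet, \emph{Dual braid monoids, Mikado braids and positivity in Hecke algebras}, arXiv:1508.06817.

\bibitem{EHS} D.~C.~Ernst, M.~G.~Hastings and S.~K.~Salmon, \emph{Factorization of Temperley-Lieb diagrams}, arXiv:1509.01241.

\bibitem{Gob} T.~Gobet, \emph{Noncrossing partitions, fully commutative elements and bases of the Temperley-Lieb algebra}, arXiv:1409.6500.

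\bibitem{Gob2} T.~Gobet, \emph{Coxeter-Catalan combinatorics and Temperley-Lieb algebras}, arXiv:1608.04530.

\bibitem{GW} T.~Gobet and N.~Williams, \emph{Noncrossing partitions and Bruhat order}, arXiv:1503.00595.

\bibitem{HPS} F.~Hivert, V.~Pilaud and L.~Schwob, \emph{Heaps of rhombic dodecahedra, catalan congruences on alternating sign matrices, and bases of the Temperley-Lieb algebra}, arXiv:2511.06968.

\bibitem{Jones} V.~F.~R.~Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{KT} C.~Kassel and V.~Turaev, \emph{Braid groups}, Graduate Texts in Mathematics 247, Springer, 2008.

\bibitem{Kau} L.~H.~Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{Le} T.~T.~Q.~L\^e, \emph{On Kauffman bracket skein modules at root of unity}, arXiv:1312.3705.

\bibitem{Lee} E.-K.~Lee and S.~J.~Lee, \emph{Dual presentation and linear basis of the Temperley-Lieb algebras}, arXiv:math/0403429.

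\bibitem{RT} H.~M.~Russell and J.~S.~Tymoczko, \emph{The transition matrix between the Specht and web bases is unipotent with additional vanishing entries}, arXiv:1701.01868.

\bibitem{Z} M.~G.~Zinno, \emph{A Temperley-Lieb basis coming from the braid group}, J. Knot Theory Ramifications \textbf{11} (2002), 575--599.

\end{thebibliography}

\end{document}
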